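\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\overline\Phi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Optimal $2p$-Point Quantizer of the\\ Standard Gaussian in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal quantizer of $X\sim N(0,I_p)$ with $2p$ codewords in every dimension
$p\ge1000$. Up to orthogonal transformations, it is the regular cross-polytope of radius
$\E\max_j|X_j|$. The competing codebooks need not be symmetric and may have codewords of any
norms. To our knowledge, no optimal Gaussian codebook with more than $p+1$ points was known in
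any dimension $p\ge2$. The main tool holds in all these dimensions: a polyhedron with at most
$2p$ facets has at least the Gaussian measure of the cube whose half-width is an explicit mean
of the distances from the origin to the facets. This reduces the problem to an inequality in
one variable, which we prove analytically for $p\ge1000$. In the same dimensions, the cones
over the facets of the cube are therefore the only partition into $2p$ cells with the largest
variance between cells.
\end{abstract}

\section{Introduction}

Let $X\sim N(0,I_p)$. The \emph{squared error} of a codebook $C=\{c_1,\dots,c_K\}\subset\R^p$
is $D(C)=\E\min_i\|X-c_i\|^2$, with repeated codewords allowed. A codebook is \emph{optimal} if
it minimizes $D$ for the given $K$ and $p$. Orthogonal maps preserve $D$, and we understand
uniqueness modulo these maps.

Few optimal codebooks have been identified. The cases $p=1$ and $K=2$ are
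classical~\cite{flury,graf}, and Gou and Long~\cite{gl3} recently proved that an equilateral
triangle is optimal for $K=3$. The centroid condition, which settles the case $p=1$, is not
enough in general, since there can be several local minima~\cite{gray}.

For $K=2p$, the natural candidate is the cross-polytope
\[
C_\ast=\{\pm re_1,\dots,\pm re_p\},\quad r=\E B,\quad B=\max_j|X_j| .
\]
Tarpey~\cite[Section~5.2]{tarpey} found this radius, at which $C_\ast$ satisfies the centroid
condition. For $p=2$ it is the square, which the dual bound of~\cite{gl3} cannot certify. For
$p=8$, Gou and Long~\cite{gl16} proved that it is a strict local minimizer modulo rotations and
that no codebook improves on it by more than $1.94\%$. We know of no $p\ge2$ for which its
global optimality had been proved.

\textbf{Contribution.} We prove that $C_\ast$ is the unique optimal $2p$-point codebook for
every $p\ge1000$ (Theorem~\ref{thm:main}). There are three ingredients.
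\begin{itemize}
\item We compare the Gaussian measure of a polyhedron with $2p$ facets, at arbitrary positive
 distances from the origin, with that of a cube (Lemma~\ref{lem:cube}). The dimension enters
 through the rank of a matrix.
\item We apply this comparison to the sublevel sets of $\max_i(\ip{x}{c_i}-\|c_i\|^2/2)$. The
 result is a lower bound on $D(C)$ that is a sum of one term per codeword
 (Lemma~\ref{lem:bound}). It is tight at $C_\ast$ for every $p\ge2$.
\item We show that each term is extremal exactly at norm $r$ (Lemma~\ref{lem:scalar}). This is
 the only place where $p\ge1000$ is needed. The proof uses a few tabulated values of the normal
 distribution and no computer verification.
\end{itemize}
Corollary~\ref{cor:partition} gives the corresponding statement for partitions. The dimensions
$2\le p\le999$, including the two mentioned above, are not settled here.

\textbf{Related results.} The plan of bounding the error by one term per codeword and then
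proving a scalar inequality is that of~\cite{gl3}, although our bound is a different one. For
origin-symmetric polyhedra, Lemma~\ref{lem:cube} follows from \v Sid\'ak's
inequality~\cite{sidak}. For at most $p+1$ unit vectors, Mulgund~\cite{mul1,mul2} proved that
the regular simplex has the stochastically largest Gaussian maximum, and Jin, Li, Tan and
Wang~\cite{jin} proved the analogue on the sphere. We borrow two ideas from Mulgund: centering
by an exponential tilt~\cite{mul1}, and using the first-order conditions at a joint minimum
over the configuration and the threshold~\cite{mul2}. The reduction to log-affine densities in
Lemma~\ref{lem:marginal} is a standard device~\cite{fg}. In the quantization problem, unequal
norms produce unequal distances, and their ratios change from one level to the next.

\section{A Lower Bound from Polyhedra}
\label{sec:bound}

Let $p\ge2$. Write $\gamma$ for the law of $X$, and $\phi$ and $\Q$ for the standard normal
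density and upper tail. For $b>0$ put
\begin{gather*}
G(b)=1-2\Q(b),\qquad \chi(b)=\frac{\phi(b)}{b\,S(b)},\\
S(b)=\int_{-b}^by^2\phi(y)\,dy=G(b)-2b\phi(b).
\end{gather*}
The function $\chi$ decreases from $\infty$ to $0$. We set $\chi(\infty)=0$, $G(\infty)=1$, and
$\chi(b)=\infty$ for $b\le0$.

\begin{lemma}[Cube inequality]\label{lem:cube}
Let $u_1,\dots,u_{2p}$ be unit vectors in $\R^p$, let $b_1,\dots,b_{2p}\in(0,\infty]$, and put
\begin{gather*}
P=\{x:\ip{x}{u_i}\le b_i\text{ for all }i\},\\
\chi(\bar b)=\frac1{2p}\sum_{i=1}^{2p}\chi(b_i).
\end{gather*}
Then $\gamma(P)\ge G(\bar b)^p$. If the $b_i$ are equal and finite, equality holds only when
the $u_i$ are the vectors of an orthonormal basis and their negatives.
\end{lemma}

The proof is in Section~\ref{sec:cube}. We first record some properties of $\chi$. A prime
denotes the derivative in $b$, and a dot the derivative in $b^2$. Let $k(b)=2b^3\phi(b)/S(b)$.
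The substitution $y^2=b^2(1-w)$ gives
\begin{equation}\label{eq:k}
\frac1{k(b)}=\frac12\int_0^1\sqrt{1-w}\;e^{b^2w/2}\,dw .
\end{equation}
If $W$ has density proportional to this integrand, then $\dot k=-\frac k2\E W$ and
$\ddot k=\frac k4\big(2(\E W)^2-\E W^2\big)$. A nonnegative variable with a log-concave density
satisfies $\E W^2\le2(\E W)^2$~\cite{bmp}. So $k$ is a decreasing convex function of $b^2$,
with $k=3$ and $\dot k=-3/5$ at zero. Define
\[
\eta=1+b^2+k,\qquad z=\eta/b^2 .
\]
Then $4\le\eta\le4+b^2$, the derivative $\dot\eta$ is nondecreasing with values in $[2/5,1)$,
and $z$ decreases to $1$. Direct calculation gives
\begin{equation}\label{eq:chi}
\chi=\frac k{2b^4},\quad |\chi'|=bz\chi=\frac{z\phi}{S},\quad \dot\chi=-\frac{z\chi}2 .
\end{equation}

The variable $B$ has distribution function $G^p$ and density $2p\phi G^{p-1}$. For $b>0$ and
$s>0$ let
\[
b^{(s)}=\frac{2rb-r^2+s^2}{2s}.
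\]
Put $b^{(0)}=\infty$ if $b\ge r/2$, and $b^{(0)}=-\infty$ otherwise. Define
\begin{align*}
M(b)&=2p+bz(b)G(b)/\phi(b),\\
H(b,s)&=\frac1{z(b)}\Big(\min\Big\{\frac{\chi(b^{(s)})}{\chi(b)},M(b)\Big\}-1\Big),\\
J(s)&=\E\big[H(B,s)/B\big].
\end{align*}
Since $b^{(r)}=b$, we have $J(r)=0$.

\begin{lemma}[Codebook bound]\label{lem:bound}
We have $D(C_\ast)=p-r^2$, and every codebook $C$ of $2p$ points satisfies
\[
D(C)\ge p-r^2-\frac rp\sum_{i=1}^{2p}J(\|c_i\|).
\]
\end{lemma}
\begin{IEEEproof}
Let $Y=\max_i(\ip X{c_i}-\|c_i\|^2/2)$, so that $D(C)=p-2\E Y$. For $C_\ast$ this maximum is
$rB-r^2/2$, which has mean $r^2/2$. Put $F(b)=\Pr(Y\le rb-r^2/2)$. A difference of means is the
integral of the opposite difference of distribution functions. Discarding the levels below
$-r^2/2$, where the integrand is nonpositive, we get
\begin{equation}\label{eq:levels}
\E Y-\frac{r^2}2\le r\int_0^\infty\big(G(b)^p-F(b)\big)\,db .
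\end{equation}
It remains to show that, for each $b>0$,
\begin{equation}\label{eq:onelevel}
G(b)^p-F(b)\le\frac{\phi(b)G(b)^{p-1}}b\sum_iH(b,\|c_i\|).
\end{equation}
The event defining $F(b)$ is a polyhedron with normals $c_i/\|c_i\|$ and offsets
$b_i=b^{(\|c_i\|)}$; a zero codeword may be given any normal.

If $\chi(b_i)>M(b)\chi(b)$ for some $i$, then the sum in~\eqref{eq:onelevel} is at least
$(M-2p)/z=bG/\phi$. The right side is then at least $G^p$, as required.

Otherwise all $b_i$ are positive, and Lemma~\ref{lem:cube} gives $F(b)\ge G(\bar b)^p$.
By~\eqref{eq:chi}, the derivative of $G^p$ with respect to $\chi$ is $-2pG^{p-1}S/z$. Its
absolute value increases with $b$, so $G^p$ is a convex function of $\chi$. The tangent at
$\chi(b)$ gives~\eqref{eq:onelevel}.
\end{IEEEproof}

\section{The Cross-Polytope Theorem}

\begin{theorem}\label{thm:main}
Let $p\ge1000$. Every codebook of $2p$ points in $\R^p$ has squared error at least
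\[
p-\Big(\E\max_{j\le p}|X_j|\Big)^2 .
\]
Equality holds exactly for the orthogonal images of $C_\ast$.
\end{theorem}

By Lemma~\ref{lem:bound}, what remains is to locate the maximum of $J$. Section~\ref{sec:scalar}
does this.

\begin{lemma}[Scalar inequality]\label{lem:scalar}
If $p\ge1000$, then $J(s)<0$ for all $s\ge0$ with $s\ne r$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:bound} and~\ref{lem:scalar} give $D(C)\ge p-r^2=D(C_\ast)$. If equality holds,
then every codeword has norm $r$. At level $b$ all offsets then equal $b$, so $F(b)\ge G(b)^p$
by Lemma~\ref{lem:cube}. The left side of~\eqref{eq:levels} is zero, so $F(b)=G(b)^p$ for
almost every $b$. The equality case of Lemma~\ref{lem:cube} now identifies $C$.
\end{IEEEproof}

\section{Proof of the Cube Inequality}
\label{sec:cube}

We first bound the endpoint density of a centered one-dimensional marginal by its second
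moment.

\begin{lemma}\label{lem:marginal}
Let $b>0$, and let $m\ge0$ be log-concave on $\R$, positive at $0$ and at $b$, and zero on
$(b,\infty)$. If $\int y\,m\phi\,dy=0$, then
\[
\int y^2m\phi\,dy\ge m(b)S(b).
\]
Equality implies that $m=0$ on $(-\infty,-b)$.
\end{lemma}
\begin{IEEEproof}
Assume $m(b)=1$. Let $e_\theta(y)=e^{\theta(y-b)}$, and choose $\theta\in\R$ with
$\int_0^by(m-e_\theta)\phi\,dy=0$. By concavity, $\log(m/e_\theta)/(b-y)$ is nondecreasing on
$(-\infty,b)$. So there is $y_1\in(0,b)$ such that $m\le e_\theta$ to the left of $y_1$ and
$m\ge e_\theta$ on $(y_1,b)$. In particular $m\le e_\theta$ on the negative axis. Hence there
is $a=a(\theta)\in(0,\infty]$ for which $m_\theta=e_\theta\mathbf 1_{[-a,b]}$ satisfies
\begin{equation}\label{eq:center}
\int y\,m_\theta\phi\,dy=0 .
\end{equation}
The integral of $y(m-m_\theta)\phi$ vanishes on each half-line. Moreover,
\begin{align*}
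y(y-y_1)(m-m_\theta)&\ge0\quad\text{for }y>0,\\
y(y+a)(m-m_\theta)&\ge0\quad\text{for }y<0 .
\end{align*}
(If $a=\infty$, then $m=m_\theta$ almost everywhere on the negative axis, and the second line
is not needed.) Therefore $\int y^2m\phi\,dy\ge I(\theta)$, where
$I(\theta)=\int y^2m_\theta\phi\,dy$.

Now let $\theta$ vary. The function $a(\theta)$ is increasing, it is smooth while finite, and
$a(0)=b$. Differentiate $I$, and eliminate $a'(\theta)$ with the derivative
of~\eqref{eq:center}. This gives
\[
I'(\theta)=\int y(y+a)(y-b)\,m_\theta\phi\,dy .
\]
Let $T-(a-b)/2$ have density proportional to $m_\theta\phi$. By~\eqref{eq:center}, $I'(\theta)$
is a positive multiple of $\operatorname{Cov}(T,T^2)$. The density of $T$ is proportional to
$e^{\tau t}\phi(t)$ on a symmetric interval, where $\tau=\theta+(a-b)/2$ has the sign of
$\theta$. Since $\E[T\mid|T|]=|T|\tanh(\tau|T|)$, the covariance has the sign of $\theta$ too.
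So $I(\theta)>I(0)=S(b)$ for $\theta\ne0$. This extends by continuity to the endpoint where
$a=\infty$. In the case of equality, $\theta=0$ and $a=b$, and the inequality for $y<0$ above
forces $m=0$ below $-b$.
\end{IEEEproof}

We now prove Lemma~\ref{lem:cube}. For $\xi\in\R^p$ and $\delta\ge0$, define a function of the
$u_i$, the $b_i$ and $\xi$ by
\[
\mathcal F_\delta=\log\int_Pe^{\ip\xi x}\,d\gamma(x)-(1+\delta)\,p\log G(\bar b).
\]
We show that $\mathcal F_\delta\ge0$ for every $\delta>0$. Letting $\delta\to0$ and taking
$\xi=0$ then gives the inequality. Suppose, to the contrary, that $\mathcal F_\delta$ takes a
negative value for some $\delta>0$.

\emph{Step 1: there is a minimizer.} The function $\mathcal F_\delta$ is continuous, including
where some $b_i$ are infinite. Since $\chi(b_i)\le2p\chi(\bar b)$ and $b^4\chi$ is decreasing,
every $b_i$ is at least $(2p)^{-1/4}\bar b$. So $P$ contains the centered ball of this radius.
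The integral over $P$ is at least the integral of $\cosh\ip\xi x$ over the ball. As
$G(\bar b)\le\bar b$, it follows that $\mathcal F_\delta\to\infty$ uniformly as $\bar b\to0$.
On the set $\{\mathcal F_\delta\le0\}$, the $b_i$ are thus bounded away from zero, and then
$\xi$ is bounded. This set is compact, so the minimum is attained.

At a minimizer, $\bar b<\infty$, since otherwise $\mathcal F_\delta=\|\xi\|^2/2\ge0$. No
constraint with finite $b_i$ is redundant, because raising such a $b_i$ to $\infty$ would keep
$P$ and lower $\mathcal F_\delta$. So these constraints define distinct facets $P_i$ of $P$.
From now on, $i$ ranges over them.

\emph{Step 2: first-order conditions.} Let $\rho$ be the probability density on $P$
proportional to $e^{\ip\xi x-\|x\|^2/2}$, and let $\alpha_i$ be its surface integral over
$P_i$. Because the facets are distinct, the logarithm in $\mathcal F_\delta$ has derivative
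$\alpha_i$ in $b_i$ and gradient $-\int_{P_i}x\rho$ in $u_i$. Stationarity in $\xi$, in the
unit vector $u_i$, and in $b_i$ gives
\begin{gather}
\int_Px\rho=0,\qquad \int_{P_i}x\rho=\alpha_ib_iu_i,\label{eq:stat}\\
\alpha_i=(1+\delta)\,\frac{\phi(\bar b)}{G(\bar b)}\,\frac{\chi'(b_i)}{\chi'(\bar b)}.
\label{eq:alpha}
\end{gather}
Apply the divergence theorem to $\partial_j(x_l\rho)$ for all $j,l$, and use~\eqref{eq:stat}.
We obtain
\begin{equation}\label{eq:A}
I_p-\int_Pxx^{\mathsf T}\rho=A,\qquad A=\sum_i\alpha_ib_i\,u_iu_i^{\mathsf T}.
\end{equation}

\emph{Step 3: two bounds.} Put $v_i=u_i^{\mathsf T}Au_i>0$, and let $A^+$ be the pseudoinverse
of $A$. The unit vector $u_i$ lies in the range of $A$, so $u_i^{\mathsf T}A^+u_i\ge1/v_i$ by
Cauchy--Schwarz. Hence
\begin{equation}\label{eq:rank}
\sum_i\frac{\alpha_ib_i}{v_i}\le\operatorname{tr}(A^+A)\le p .
\end{equation}

Marginals of log-concave functions are log-concave~\cite{prekopa}. So under $\rho$, the
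variable $\ip x{u_i}$ has a density $m\phi$ with $m$ log-concave. It has mean zero
by~\eqref{eq:stat}, second moment $1-v_i$ by~\eqref{eq:A}, and density $\alpha_i$ at its right
endpoint $b_i$. Lemma~\ref{lem:marginal} gives
\begin{equation}\label{eq:v}
v_i\le1-\alpha_iS(b_i)/\phi(b_i).
\end{equation}

Let a bar denote evaluation at $\bar b$, and set
\[
\sigma=\frac{\bar S}{\bar G},\quad q(b)=\frac{\chi(b)}{\bar\chi},\quad
\omega(b)=\frac{\bar\eta}{\eta(b)}-\frac{\sigma\bar b^2}{b^2}.
\]
Write $q_i,\omega_i,\eta_i,z_i$ for the values at $b_i$. By~\eqref{eq:chi}, \eqref{eq:alpha}
and~\eqref{eq:v},
\begin{align*}
2\alpha_ib_i&=(1+\delta)(1-\sigma)\,q_i\eta_i/\bar\eta,\\
0<v_i&\le1-\sigma z_i/\bar z=\omega_i\eta_i/\bar\eta .
\end{align*}
So $\omega_i>0$, and~\eqref{eq:rank} implies
\begin{equation}\label{eq:upper}
(1+\delta)(1-\sigma)\sum_i\frac{q_i}{\omega_i}\le2p .
\end{equation}

\emph{Step 4: the contradiction.} The function $1/q$ increases with $b$, and by~\eqref{eq:chi},
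\[
\frac{d\omega}{d(1/q)}=\frac{2q}{b^2\eta}\Big(\sigma\bar b^2-\frac{\bar\eta\,\dot\eta}{z^2}\Big).
\]
The first factor is positive and decreasing in $b$. The second is decreasing. It is positive at
$\bar b$, because $\dot\eta<1$ and $\sigma=\bar b^2/(\bar b^2+\bar k)>\bar b^2/\bar\eta$. Let
$\kappa>0$ be the value of the product at $\bar b$. The product is then at least $\kappa$ for
$b<\bar b$ and at most $\kappa$ for $b>\bar b$. Thus $\omega-\kappa/q$ is largest at $\bar b$,
where $q=1$ and $\omega=1-\sigma$. That is,
\[
q\omega\le(1-\sigma)q+\kappa(1-q).
\]
There are at most $2p$ indices $i$, and $\sum_iq_i=2p$. So $\sum_iq_i\omega_i\le2p(1-\sigma)$.
Cauchy--Schwarz now gives $\sum_iq_i/\omega_i\ge2p/(1-\sigma)$, which
contradicts~\eqref{eq:upper}.

\emph{Step 5: equality.} Suppose that all $b_i$ equal $b<\infty$ and that $\gamma(P)=G(b)^p$.
Together with $\xi=0$, this configuration minimizes $\mathcal F_0$. So no constraint is
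redundant, and Steps~2 and~3 apply with $\delta=0$. All $\alpha_i$ equal $\alpha=\phi(b)/G(b)$,
and~\eqref{eq:v} reads $v_i\le2\alpha b$. By~\eqref{eq:rank}, equality holds for every $i$.

The equality case of Lemma~\ref{lem:marginal} gives $\ip x{u_i}\ge-b$ on $P$ for all $i$. Hence
$P=-P$, and each $-u_i$ is one of the $u_j$. Finally, $v_i=\alpha b\sum_j\ip{u_i}{u_j}^2$
equals $2\alpha b$, so $u_i$ is orthogonal to all $u_j\ne\pm u_i$. \hfill\IEEEQEDclosed

\section{Proof of the Scalar Inequality}
\label{sec:scalar}

Let $p\ge1000$. Steps~1 and~2 estimate the law of $B$, and Step~3 rewrites $H$. Steps~4 and~5
treat $s<r$ and $s>r$. We use the values
\begin{gather*}
\Q(3.29)>1/2000,\quad S(3.29)>0.987,\quad G(2.25)>0.97,\\
k(2)<1.17,\qquad k(\sqrt5)<0.89,
\end{gather*}
and the bounds $\phi(b)/(b+1/b)\le\Q(b)\le\phi(b)/b$.

\emph{Step 1: the radius and the low levels.} A log-concave density on $\R$ puts mass at least
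$1/e$ on each side of its mean~\cite{lv}. For $B$, this says $1/e\le G(r)^p\le1-1/e$. Hence
\begin{equation}\label{eq:r}
1/e\le2p\,\Q(r)\le1 .
\end{equation}
The right inequality gives $r>3.29$. The left one gives $re^{r^2/2}\le2.17p$. So
$r^2\le2\log p$, and
\[
re^{r^2/8}=(re^{r^2/2})^{1/3}\,r^{2/3}e^{-r^2/24}\le1.83\,p^{1/3}.
\]
Put $b_0=r/2+2/r$. From $r>3.29$ we get
\begin{gather*}
2.25<b_0<r,\qquad b_0+1/b_0\le0.82\,r,\\
4+b_0^2\le r^2,\qquad e^{b_0^2/2}\le3.28\,e^{r^2/8}.
\end{gather*}
Therefore $2p\,\Q(b_0)\ge0.16\,p^{2/3}$.

Let $\varepsilon=\E[B^{-1}\mathbf 1\{B<b_0\}]$. Since $G(b)\le b\sqrt{2/\pi}$,
\[
\varepsilon\le\sqrt{\frac2\pi}\,\frac p{p-1}\,G(b_0)^{p-1}\le G(b_0)^p\le e^{-0.16p^{2/3}} .
\]
The function $13p(2\log p)^{3/2}e^{-0.16p^{2/3}}$ decreases for $p\ge1000$ and is below $0.076$
at $p=1000$. So
\begin{equation}\label{eq:eps}
13\,p\,r^3\varepsilon<0.08 .
\end{equation}
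For $b<b_0$ we have $\eta\le r^2$ and $G/(b\phi)\le2e^{b^2/2}$. Thus $M(b)-2p$ and $4e^{b^2/4}$
are both at most
\[
2r^2e^{b_0^2/2}\le12.1\,p^{1/3}\sqrt{2\log p}\le p .
\]
In particular,
\begin{equation}\label{eq:M}
M(b)\le3p,\quad 4e^{b^2/4}\le3p\qquad(b<b_0).
\end{equation}

\emph{Step 2: comparison with a Gumbel variable.} Let $V=(B^2-r^2)/2$ and
$\mu=\E V=\Var(B)/2$. The Gaussian Poincar\'e inequality gives $0\le\mu\le1/2$. The variable
$U=-\log(-p\log G(B))$ is standard Gumbel. Moreover, $U-V$ is an increasing function of $B$,
because
\[
-e^{b^2/2}\log G(b)=\int_0^\infty\frac{2\phi(t)e^{-bt}}{G(b+t)}\,dt
\]
decreases in $b$. Two increasing functions of $B$ are nonnegatively correlated, so
\begin{equation}\label{eq:var}
\Var V\le\Var U=\pi^2/6 .
\end{equation}
The same fact and Jensen's inequality give, for $\lambda\ge0$,
\[
\E e^{-\lambda(V-\mu)}\le\E e^{-\lambda(U-\E U)}\le e^{\pi^2\lambda^2/12}.
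\]
The last step uses $\E e^{-\lambda U}=\Gamma(1+\lambda)$ and $(\log\Gamma)''\le\pi^2/6$ on
$[1,\infty)$. With $\psi(t)=e^t-1-t$, we deduce
\begin{align}
1+\E\psi(-\lambda V)&\le e^{\pi^2\lambda^2/12}\big(e^{-\lambda\mu}+\lambda\mu\big)\notag\\
&\le e^{\pi^2\lambda^2/12}(1+\lambda^2/8)\le e^{0.95\lambda^2}.\label{eq:mgf}
\end{align}

We will integrate with the weight $r/B$. Write $\E'[\,\cdot\,]=\E[(r/B)\,\cdot\,]$ and
$Z=B(B-r)$. Then
\[
rJ(s)=\E'H(B,s),\qquad \E'1\ge1,\qquad \E'Z=0 .
\]
We have $Z\ge V$ and $Z=\vartheta V$, where $\vartheta=2B/(B+r)$ satisfies $\vartheta^2\le B/r$.
Since $\psi(t)/t^2$ is increasing, it follows that
\begin{equation}\label{eq:ZV}
\frac rB\,Z^2\le V^2,\qquad \frac rB\,\psi(-\lambda Z)\le\psi(-\lambda V).
\end{equation}

\emph{Step 3: the integrand.} For a fixed level $b$ we also write $Z=b(b-r)$. For $s>0$ put
\[
c=\frac{r^2-s^2}{2s^2},\qquad y_0=\frac{s^2c^2}2,\qquad y=cZ+y_0 .
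\]
Then $b^{(s)}=rb/s-sc$ and $(b^{(s)})^2=b^2+2y$. For $t>-b^2/2$ define
\[
f_b(t)=\frac1{z(b)}\Big(\frac{\chi(\sqrt{b^2+2t})}{\chi(b)}-1\Big),\quad g_b(t)=f_b(t)+t .
\]
Thus $H(b,s)\le f_b(y)$ whenever $b^{(s)}>0$. The function $f_b$ is decreasing, with $f_b(0)=0$
and $f_b'(0)=-1$.

By~\eqref{eq:chi}, $4\ddot\chi=\chi\,(z^2-2\dot z)$. Here
$-\dot z=(1+k)/b^4-\dot k/b^2$ is positive and decreasing. So $\ddot\chi$ is positive and
decreasing, and hence
\begin{equation}\label{eq:mono}
g_b(t)/t^2\ \text{ is positive and decreasing in }t .
\end{equation}
Convexity of $k$ gives $k-b^2\dot k\le3$. So for $b\ge2$,
\[
\frac{2\ddot\chi}{|\dot\chi|}=z-\frac{2\dot z}z\le z+\frac8{b^2\eta}\le\beta:=1.87 ,
\]
where we used that $z+8/(b^2\eta)$ decreases and that $k(2)<1.17$. This means
$f_b''(t)\le\beta|f_b'(t)|$ whenever $b^2+2t\ge4$. Integrating from $t=0$, we obtain for
$b\ge2$
\begin{align}
f_b(t)&\le(e^{-\beta t}-1)/\beta&&(b^2+2t\ge4),\label{eq:exp}\\
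g_b(t)&\le\beta t^2/2&&(t\ge0).\label{eq:quad}
\end{align}

Now let $b<b_0$. Since $b<r$ and $\eta\ge4$,
\begin{equation}\label{eq:scale}
\frac{16c^2Z^2}{b^4z}=\frac{16c^2(b-r)^2}{\eta}\le4r^2c^2 .
\end{equation}
By~\eqref{eq:k}, \eqref{eq:chi} and~\eqref{eq:M}, $\chi(b/\sqrt2)/\chi(b)\le4e^{b^2/4}\le3p$.
So $g_b(-b^2/4)\le3p/z$. With~\eqref{eq:mono} and~\eqref{eq:scale}, this gives
\begin{equation}\label{eq:low}
g_b(cZ)\le12pr^2c^2\qquad(b<b_0,\ cZ\ge-b^2/4).
\end{equation}

\emph{Step 4: the case $0\le s<r$.} In this step, let $c$, $y_0$ and $y$ be those of
$\max(s,2)$. Then $c>0$ and $y_0\ge2c^2$. We claim that
\begin{equation}\label{eq:point}
H(b,s)\le\frac{e^{-\beta y}-1}\beta+13pr^2\min(c^2,1)\,\mathbf 1\{b<b_0\}.
\end{equation}

First let $b\ge b_0$, so that $2rb-r^2\ge4$. Then $b^{(s)}\ge2$ for every $s$, and $b^{(s)}$ is
nonincreasing in $s\in[0,2]$. So $H(b,s)\le f_b(y)$, and~\eqref{eq:exp} applies.

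Next let $b<b_0$. If $c\ge0.8$, the claim follows from $H\le3p$. If $c<0.8$, then $s>2$,
because $(r^2-4)/8>0.8$. There are now two possibilities.
\begin{itemize}
\item If $cZ\ge-b^2/4$, then $b>4c(r-b)$, which implies $b^{(s)}>0$. So
 $H\le f_b(cZ)\le-cZ+12pr^2c^2$ by~\eqref{eq:low}.
\item If $cZ<-b^2/4$, then $1/z\le4r^2c^2$ by~\eqref{eq:scale}. So
 $H\le3p/z\le-cZ+12pr^2c^2$ again.
\end{itemize}
Finally, $-cZ=-y+y_0$, where $y_0\le r^2c^2/2$ and $-y\le(e^{-\beta y}-1)/\beta$. This
proves~\eqref{eq:point}.

Using $\E'Z=0$, $\E'1\ge1$, \eqref{eq:mgf} and~\eqref{eq:ZV}, we find
\begin{align*}
\E'[e^{-\beta y}-1]&=(e^{-\beta y_0}-1)\,\E'1+e^{-\beta y_0}\,\E'\psi(-\beta cZ)\\
&\le e^{0.95\beta^2c^2-\beta y_0}-1\le e^{-0.41c^2}-1 .
\end{align*}
Also $(1-e^{-0.41c^2})/\beta\ge0.17\min(c^2,1)$. Together with~\eqref{eq:point}
and~\eqref{eq:eps}, this gives
\[
rJ(s)\le(-0.17+0.08)\min(c^2,1)<0 .
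\]

\emph{Step 5: the case $s>r$.} Now $-1/2<c<0$, and both $b^{(s)}$ and $b^2+2cZ$ are positive
for all $b>0$. Since $e^{b^2/2}\chi(b)$ is decreasing,
\[
f_b(cZ+y_0)\le e^{-y_0}f_b(cZ)-(1-e^{-y_0})/z(b).
\]
Integrating, and using $\E'Z=0$ and $e^{y_0}-1\ge y_0$, we get
\begin{equation}\label{eq:large}
e^{y_0}\,rJ(s)\le\E'g_B(cZ)-y_0\,\E'[1/z(B)].
\end{equation}

We first bound the last term. We have $bz=b+(1+k)/b$ and $k(b_0)<0.89$, so
\[
\E[Bz(B)]\le r+1.89/2.25+4\varepsilon\le r+0.85 .
\]
By Jensen's inequality, $\E'[1/z(B)]\ge r/(r+0.85)>0.794$. As $y_0\ge r^2c^2/2>5.41c^2$, the
term subtracted in~\eqref{eq:large} exceeds $4.29c^2$.

We split $\E'g_B(cZ)$ into three ranges of $B$. On the first two, $cZ\ge0$. The range $B<b_0$
contributes at most $0.08c^2$, by~\eqref{eq:low} and~\eqref{eq:eps}. On $b_0\le B\le r$ we have
$V\le0\le\mu$, so $V^2\le(V-\mu)^2$. By~\eqref{eq:quad}, \eqref{eq:ZV} and~\eqref{eq:var}, this
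range contributes at most $\beta\pi^2c^2/12<1.54c^2$.

For $b>r$, \eqref{eq:mono} gives $g_b(cZ)\le4c^2g_b(-Z/2)$, and
\[
\frac{g_b(-Z/2)}b=\frac{\chi(\sqrt{rb})-\chi(b)-\frac12(b-r)|\chi'(b)|}{|\chi'(b)|}\ge0 .
\]
The density of $B$ divided by $|\chi'|$ is $2pG^{p-1}S/z\le2p$. Substitute $t=\sqrt{rb}$ in the
first term of the numerator, and integrate the last term by parts. We obtain
\begin{align*}
&\E'\big[g_B(-Z/2)\,\mathbf 1\{B>r\}\big]\\
&\qquad\le2pr\int_r^\infty\chi(t)\Big(\frac{2t}r-\frac32\Big)\,dt\\
&\qquad\le\frac{2p}{S(r)}\int_r^\infty\phi(t)\Big(2-\frac{3r}{2t}\Big)\,dt\\
&\qquad\le\frac{2p\,\Q(r)}{S(r)}\Big(2-\frac{3}{2(1+r^{-2})}\Big)<0.636 .
\end{align*}
The last line uses Jensen's inequality, the bound $\phi(r)/\Q(r)\le r+1/r$ on the mean of the
normal tail, and~\eqref{eq:r}. So the range $B>r$ contributes at most $2.55c^2$.

Altogether $\E'g_B(cZ)\le4.17c^2<4.29c^2$, and~\eqref{eq:large} gives $J(s)<0$.
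\hfill\IEEEQEDclosed

\section{Partitions and Outlook}

Consider a partition of $\R^p$ into measurable cells $A_i$. Its \emph{variance between cells}
is
\[
\Lambda=\sum_i\gamma(A_i)\,\big\|\E[X\mid X\in A_i]\big\|^2 ,
\]
where null cells are omitted. We pass from codebooks to partitions by the argument
of~\cite[Corollary~1]{gl3}.

\begin{corollary}\label{cor:partition}
If $p\ge1000$, then $\Lambda\le r^2$ for every partition of $\R^p$ into $2p$ measurable cells.
Up to orthogonal maps and null sets, equality holds only for the cones
$\{x:\pm x_j=\max_l|x_l|\}$, which attain it.
\end{corollary}
\begin{IEEEproof}
Replacing $X$ by the centroid of its cell gives squared error $p-\Lambda$. Replacing it by the
nearest centroid gives no more. So $p-\Lambda\ge p-r^2$ by Theorem~\ref{thm:main}. If equality
holds, the centroids form an orthogonal image of $C_\ast$, and almost every point is nearest to
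the centroid of its own cell. The cells are then the Voronoi cells of this image. Conversely,
the stated cones have centroids $\pm re_j$.
\end{IEEEproof}

\textbf{Outlook.} Lemmas~\ref{lem:cube} and~\ref{lem:bound} hold for every $p\ge2$. So in any
dimension, the inequality $J(s)<0$ for $s\ne r$ implies the conclusions of
Theorem~\ref{thm:main} and Corollary~\ref{cor:partition}. This is a statement about
one-dimensional integrals, suited to validated computation as in~\cite{gl3}. We have not
checked it for any $p<1000$, and we did not optimize the threshold.

We do not expect this choice of $\chi$ to reach the smallest dimensions. It has a pole of order
four at zero, and levels near zero carry appreciable probability when $p$ is small. The square
and the sixteen-point cross-polytope of~\cite{gl16} therefore probably need a sharper form of
Lemma~\ref{lem:cube}, or an argument that uses the same facet normals at all levels.

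\end{document}
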